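\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\expansion}[1]{\langle #1 \rangle}
\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}
\title[Numeration scales and wild attractors]{Numeration scales and wild attractors up to orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The natural extensions of the numeration scales of unimodal maps meet every strong orbit equivalence class of minimal Cantor systems. This answers a question of Cortez and Rivera-Letelier. Those of bounded type meet exactly the uniquely ergodic orbit equivalence classes of finite rank. Each of these classes is realized by a wild attractor of a real polynomial whose degree depends only on the rank.
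\end{abstract}
\maketitle

\section{Introduction}
A \emph{minimal Cantor system} is a homeomorphism of a Cantor set all of whose orbits are dense. Two such systems are \emph{orbit equivalent} when some homeomorphism carries the orbits of one onto the orbits of the other. They are \emph{strongly orbit equivalent} when, moreover, each of the two resulting time changes has at most one point of discontinuity. Giordano, Putnam and Skau classified both relations by means of ordered groups~\cite{GPS}. We ask which of their classes occur in the dynamics of polynomials on the interval, and which occur on attractors.

For an even integer $\ell\ge2$ and $\lambda\in(0,4]$, consider the unimodal map of $[0,1]$ given by
$$ f_{\ell,\lambda}(x)=\tfrac{\lambda}{4}\bigl(1-(2x-1)^\ell\bigr). $$
For $\ell=2$ this is the logistic family. The \emph{post-critical set} $X_f$ of $f=f_{\ell,\lambda}$ is the $\omega$-limit set of the critical point $c=1/2$. The combinatorics of $f$ is recorded by its kneading map $Q$, or by its cutting times $S_k=S_{k-1}+S_{Q(k)}$. These form a numeration scale. When $Q(k)\to\infty$, adding one in this scale defines a minimal map of a Cantor set, the \emph{generalized odometer} of $f$~\cite{BKS}.

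Cortez and Rivera-Letelier call a family of minimal Cantor systems \emph{full} if it meets every orbit equivalence class. They proved that generalized odometers realize all metrizable Choquet simplices as spaces of invariant measures~\cite{CRb}, and that their natural extensions meet all uniquely ergodic classes~\cite{CR}. They asked whether this family is full. It is, even for the finer of the two relations.

\begin{theoalph}\label{t:full}
Every minimal Cantor system is strongly orbit equivalent to the natural extension of the generalized odometer of a non-renormalizable logistic map $f$. One can choose $f$ so that this natural extension is conjugate to that of $f|_{X_f}$.
\end{theoalph}

The second assertion settles the question left open in \cite[\S1.1]{CR}. By~\cite{GMPS}, it also follows that every minimal action of $\ZZ^d$ on a Cantor set is orbit equivalent to one of these systems.

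The sets in Theorem~\ref{t:full} do not attract typical orbits, because a non-renormalizable logistic map has no Cantor attractor~\cite{Lyu}. The situation changes when the critical order is large. A non-renormalizable map $f$ is said to have a \emph{wild attractor} if $X_f$ is a Cantor set and is the $\omega$-limit set of Lebesgue almost every point. The first examples were found in~\cite{BKNS}. Bruin~\cite{B98} extended them to a large class of maps of \emph{bounded type}, that is, maps for which $k-Q(k)$ is bounded. Our second theorem determines the orbit equivalence classes that bounded type allows.

For a uniquely ergodic system $(X,T)$, let $\Gamma(X,T)$ be the subgroup of $\RR$ generated by the measures of the clopen sets. We call the dimension of $\Gamma(X,T)\otimes\QQ$ the \emph{rank} of the system.

\begin{theoalph}\label{t:bounded}
A minimal Cantor system is orbit equivalent to the natural extension of the generalized odometer of a unimodal map of bounded type if and only if it is uniquely ergodic and has finite rank. In that case, the bound on $k-Q(k)$ can be chosen to depend only on the rank.
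\end{theoalph}

\begin{theoalph}\label{t:wild}
For every $d\ge1$ there is $\ell_d$ with the following property. Let $(X,T)$ be a uniquely ergodic minimal Cantor system of rank at most $d$, and let $\ell\ge\ell_d$ be even. Then there is $\lambda$ such that $f_{\ell,\lambda}$ has a wild attractor whose natural extension is orbit equivalent to $(X,T)$.
\end{theoalph}

Theorem~\ref{t:wild} covers all odometers, Sturmian subshifts and primitive substitution subshifts, and more generally all uniquely ergodic systems of finite topological rank. Bounded type resembles the boundedness of partial quotients, so one might expect an arithmetic restriction on $\Gamma(X,T)$. There is none. For instance, a single family $(f_{\ell,\lambda})_\lambda$ contains wild attractors for all Sturmian classes, Liouville ones included.

The proofs rest on two results about ordered groups. The first is that the group of every minimal Cantor system is a direct limit of matrices with strictly increasing rows. Such matrices can be read directly as a kneading map. The second is that every non-cyclic subgroup of $\RR$ of finite rank that contains $1$ is generated by a sequence of positive vectors linked by \emph{bounded} positive matrices. To prove it, we run a Jacobi--Perron algorithm in which each large partial quotient is spread over its binary digits. At the same time we enlarge the underlying lattice, slowly enough to keep the contraction of the algorithm.

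\subsection{Notes and references}
The method of~\cite{CR} uses the total order of a subgroup of $\RR$, and its matrices are in general unbounded. Our passage from matrices to kneading maps in \S\ref{ss:construction} is a variant of the factorization into basic matrices in \cite[\S4]{CR}. Lemma~\ref{l:group} restates the Bratteli--Vershik model of~\cite{B03}. Writing large integers as combinations of consecutive ones, as we do in \S\ref{s:increasing}, is a standard device for Bratteli diagrams. For Jacobi--Perron algorithms see~\cite{Sch}.

Wild attractors that factor onto certain algebraic rotations appear in~\cite{BKS}. Wild attractors conjugate to adding machines appear in~\cite{B10,LS}. See~\cite{AC,OY} for recent work on the symbolic structure of these sets. The only input on Lebesgue measure that we use is Bruin's theorem, quoted below as Theorem~\ref{t:Bruin}. We do not address the converse of Theorem~\ref{t:wild} for maps of unbounded type. In particular, we do not know whether a wild attractor of a polynomial can have infinite rank.

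Proposition~\ref{p:bounded} also shows that every uniquely ergodic class of finite rank contains a linearly recurrent system in the sense of~\cite{CDHM}. See~\cite{DDMP,GLS} for other results on orbit equivalence in finite rank.

\subsection{Organization}
Background is collected in \S\ref{s:background}. The algorithm and the bounded matrices are the subject of \S\ref{s:algorithm}, and the matrices with increasing rows that of \S\ref{s:increasing}. In \S\ref{s:odometers} we build the kneading maps, compare their odometers with their post-critical sets, and prove the three theorems.

\section{Definitions and background}\label{s:background}

\subsection{Ordered groups}\label{ss:groups}
Let $T$ be a continuous minimal map of a Cantor set $X$. We write $G(X,T)$ for the quotient of $C(X,\ZZ)$ by the coboundaries $\psi\circ T-\psi$. Its positive cone consists of the classes of non-negative functions, and its unit is the class of $1$. Passing to the natural extension does not change this unital ordered group \cite[\S2.7]{CR}. Its states, that is, its positive homomorphisms to $\RR$ sending the unit to $1$, correspond to the invariant probability measures. If there is only one state, its image is $\Gamma(X,T)$, a non-cyclic group containing $1$.

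We use the following facts from \cite[Theorems~2.1 and~2.2]{GPS}. Two minimal Cantor systems are strongly orbit equivalent if and only if their unital ordered groups are isomorphic. Orbit equivalence preserves unique ergodicity. Two uniquely ergodic systems are orbit equivalent if and only if they have the same group $\Gamma$.

A \emph{presentation} is a sequence $P=(P_n)_{n\ge0}$ of matrices whose entries are integers greater than or equal to $2$, where $P_n$ has size $s_n\times s_{n+1}$ and $s_0=1$. It is \emph{bounded by $C$} if all sizes and entries are at most $C$. Its group $G(P)$ is the abelian group generated by the entries of formal column vectors $y^{(n)}$ of length $s_n$, subject to
$$ y^{(n)}=P_n\,y^{(n+1)}. $$
The positive cone is the monoid generated by these entries, and the unit is $y^{(0)}$. This is the usual direct limit, and it is unchanged by telescoping. The group of every minimal Cantor system is isomorphic to some $G(P)$, see~\cite{HPS}.

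\subsection{Kneading maps}\label{ss:kneading}
Let $f=f_{\ell,\lambda}$ have no periodic attractor. For $n\ge1$, put $\nu_n=R$ if $f^n(c)>c$ and $\nu_n=L$ if $f^n(c)<c$. Then $\nu_1\nu_2=RL$. Put $S_0=1$, and let $S_k$ be the least $n>S_{k-1}$ with $\nu_n\ne\nu_{n-S_{k-1}}$. There is an integer $Q(k)$ in $[0,k-1]$ such that $S_k=S_{k-1}+S_{Q(k)}$. We put $Q(0)=0$.

Conversely, suppose that $Q(0)=0$, that $0\le Q(k)<k$ for $k\ge1$, that $Q(k)\to\infty$, and that in the lexicographic order
\begin{equation}\label{e:admissible}
\bigl(Q(k+i)\bigr)_{i\ge1}\succ\bigl(Q(Q^2(k)+i)\bigr)_{i\ge1}
\qquad\text{for all } k\ge1.
\end{equation}
Then for each even $\ell$ there is $\lambda$ such that $f_{\ell,\lambda}$ has no periodic attractor and has kneading map $Q$. This is Hofbauer's criterion~\cite{Hof,B95}, combined with the fullness of the family \cite[\S II.4]{dMvS}. The map is renormalizable only if there is $k\ge1$ with $Q(m)\ge k$ for all $m>k$, see~\cite{B95}.

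The maps $f_{\ell,\lambda}$ have negative Schwarzian derivative, so the following result applies to them.

\begin{theorem}[Bruin {\cite[Theorem~6.1]{B98}}]\label{t:Bruin}
For every $N$ there is $\ell(N)$ with the following property. Suppose that $\ell\ge\ell(N)$, that $f=f_{\ell,\lambda}$ is non-renormalizable, and that for all sufficiently large $k$,
$$ Q(k+1)\ge Q^2(k)+2 \qquad\text{and}\qquad k-Q(k)\le N. $$
Then $f$ has a wild attractor.
\end{theorem}

\subsection{Generalized odometers}\label{ss:odometers}
Suppose that $Q(k)\to\infty$. Let $\Omega_Q$ be the set of $x\in\{0,1\}^{\{0,1,2,\dots\}}$ such that $x_k=1$ implies $x_i=0$ for $Q(k+1)\le i<k$. Each integer $n\ge0$ equals $\sum_k x_kS_k$ for a unique finitely supported $x=\expansion{n}$ in $\Omega_Q$. The support of $\expansion{n}$ lies below $j$ exactly when $n<S_j$.

By \cite[Lemma~2 and Theorem~1]{BKS}, the map $\expansion{n}\mapsto\expansion{n+1}$ extends to a continuous minimal map $T_Q$ of the Cantor set $\Omega_Q$. Moreover, if $Q$ is the kneading map of $f$, then $\expansion{n}\mapsto f^n(c)$ extends to a factor map $\pi:\Omega_Q\to X_f$.

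We write $q(x)$ for the least $k$ with $x_k=1$. By convention, $q(\expansion{0})=\infty$ and $Q(\infty)=\infty$.

\section{A bounded Euclidean algorithm and subgroups of $\RR$ of finite rank}\label{s:algorithm}

This section is devoted to the following result.

\begin{proposition}\label{p:bounded}
For every $d\ge1$ there is $C$ with the following property. For each non-cyclic subgroup $\Gamma$ of $\RR$ of rank $d$ containing $1$, there is a presentation $P$ bounded by $C$ such that $G(P)$ has a state with image $\Gamma$.
\end{proposition}

We first allow matrices with entries of both signs, and restore positivity at the end. A \emph{frame} is a real column vector $z=(z_0,\dots,z_r)$ such that $z_0>0$ and $|z_i|\le z_0/2$ for $i\ge1$. For a real row vector $\xi=(\xi_0,\dots,\xi_r)$ put
$$ \|\xi\|=|\xi_1|+\dots+|\xi_r|. $$
This seminorm ignores $\xi_0$, but for every frame $z$ we have
\begin{equation}\label{e:leading}
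|\xi_0|\le \frac{|\xi z|}{z_0}+\frac{\|\xi\|}{2}.
\end{equation}
We write $\omega$ for the row vector $(1,0,\dots,0)$.

\subsection{The algorithm}\label{ss:algorithm}
Let $\Lambda$ be a finitely generated subgroup of $\RR$ of rank $d$. A \emph{marked basis} of $\Lambda$ consists of a basis $e_1,\dots,e_d$ and an integer $n\ge1$ such that $u=ne_1$ is positive and $|e_i|\le u/2$ for $i\ge2$. Its frame is
$$ z=(u,\varepsilon,e_2,\dots,e_d), $$
where $\varepsilon=e_1$ if $n\ge2$, and $\varepsilon=0$ if $n=1$. The entries of $z$ generate $\Lambda$.

To \emph{reduce} a number modulo $u$ means to subtract an integer multiple of $u$ so that the result has absolute value at most $u/2$. Every positive $u\in\Lambda$ is the leading entry of the frame of a marked basis. Indeed, write $u=ne_1$ with $e_1$ positive and primitive, complete $e_1$ to a basis, and reduce the other elements modulo $u$.

One \emph{step} of the algorithm produces a new marked basis, with $u'=n'e_1'$, as follows.
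\begin{itemize}
\item If $n\ge2$, put $e_1'=e_1$ and $n'=\lfloor n/2\rfloor$. The other basis elements are the reductions of $e_2,\dots,e_d$ modulo $u'$.
\item If $n=1$ and $d\ge2$, put $e_1'=|e_2|$ and $n'=\lfloor u/(2e_1')\rfloor\ge1$. The other basis elements are the reductions of $e_1,e_3,\dots,e_d$ modulo $u'$.
\item If $n=1$ and $d=1$, first replace $\Lambda$ by a strictly larger cyclic group, keeping $u$. Then $n\ge2$, and we apply the first rule.
\end{itemize}

\begin{lemma}\label{l:contraction}
Suppose that $p\ge1$ steps lead from the frame $z$ to the frame $z'$. Then $2^p\le z_0/z_0'\le4^p$. Moreover, there is an integer matrix $A$ with $z=Az'$ such that every real row vector $\xi$ satisfies
\begin{equation}\label{e:contraction}
\|\xi A\|\le\left(\tfrac32\right)^p\|\xi\|+\frac{2\,|\xi z|}{z_0'}.
\end{equation}
\end{lemma}

\begin{proof}
Consider a single step. In each case $2\le u/u'\le4$. The element $e_1'$ is an entry of the new frame. Under the first rule, $u=2u'+(n-2n')e_1'$. It follows in each case that every entry of the old frame is an integer multiple of $u'$, plus or minus at most one of the other new entries. So we can choose the matrix $A$ of the step with all rows of seminorm at most $1$. By \eqref{e:leading},
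$$ \|\xi A\|\le\|\xi\|+|\xi_0|\le\tfrac32\|\xi\|+|\xi z|/u. $$

Passing from $\xi$ to $\xi A$ preserves the value $v=\xi z$. If $\|\xi\|\le\alpha+2|v|/u$, then
$$ \|\xi A\|\le\tfrac32\alpha+4|v|/u\le\tfrac32\alpha+2|v|/u'. $$
The lemma follows by induction on $p$.
\end{proof}

\subsection{Enlarging the lattice}
The gap between $3/2$ and $2$ in Lemma~\ref{l:contraction} leaves room to change $\Lambda$ while the algorithm runs.

\begin{lemma}\label{l:frames}
Let $\Gamma$ be as in Proposition~\ref{p:bounded}, and let $p\ge1$. There are frames $w^{(n)}\in\Gamma^{2d+1}$, for $n\ge0$, whose entries together generate $\Gamma$, and integer matrices $B_n$ with $w^{(n)}=B_nw^{(n+1)}$, having the following properties. The leading entries $u_n=w^{(n)}_0$ satisfy $u_0=1$ and $2^p\le u_n/u_{n+1}\le4^p$. For every real row vector $\xi$,
\begin{equation}\label{e:frames}
\|\xi B_n\|\le3(d+1)\left(\tfrac32\right)^p\|\xi\|+\frac{2\,|\xi w^{(n)}|}{u_{n+1}}.
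\end{equation}
\end{lemma}

\begin{proof}
Write $\Gamma$ as an increasing union of finitely generated groups $\Lambda_1\subset\Lambda_2\subset\cdots$ of rank $d$ containing $1$. Start from a marked basis of $\Lambda_1$ with $u=1$.

If $d=1$, take the union to be strictly increasing, and use these groups successively in the third rule. That rule is applied infinitely often. It then suffices to record every $p$-th frame, padded with a zero. So assume $d\ge2$.

Our frames have the form $w=(z,b_1,\dots,b_d)$. Here $z$ is the frame of a marked basis, with leading entry $u$. Each $b_j$ satisfies $|b_j|\le u/2$ and comes with an integer row vector $\beta_j$ such that $b_j=\beta_jz$. Initially all the $\beta_j$ are zero.

\partn{1}
We describe a \emph{round}, which leads from $w$ to a frame $w'$. Apply $p$ steps to $z$, obtaining $z'$ with leading entry $u'$ and a matrix $A$ as in Lemma~\ref{l:contraction}. Put $m=\lceil2(3/2)^p\rceil\le3(3/2)^p$. The vector
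$$ \kappa_j=\beta_j-(b_j/u)\,\omega $$
satisfies $\kappa_jz=0$ and $\|\kappa_j\|=\|\beta_j\|$. Hence $\|\kappa_jA\|\le m\|\beta_j\|/2$.

Define an integer vector $\beta_j'$ as follows. Its coordinates of index $i\ge1$ are those of $\kappa_jA/m$, rounded towards zero. Its coordinate of index $0$ is chosen so that $b_j'=\beta_j'z'$ satisfies $|b_j'|\le u'/2$. Then
\begin{equation}\label{e:halving}
\|\beta_j'\|\le\|\beta_j\|/2.
\end{equation}
The integer vector $\eta_j=\beta_jA-m\beta_j'$ satisfies
$$ b_j=\eta_jz'+mb_j', \qquad \|\eta_j-(b_j/u)\,\omega A\|=\|\kappa_jA-m\beta_j'\|\le dm. $$
Together with $z=Az'$, this defines an integer matrix $B$ with $w=Bw'$, where $w'=(z',b_1',\dots,b_d')$.

Write a row vector as $\xi=(\xi',t_1,\dots,t_d)$, and put $\xi''=\xi'+\bigl(\sum_jt_jb_j/u\bigr)\omega$. Then $\xi''z=\xi w$ and $\|\xi''\|=\|\xi'\|$. Moreover,
$$ \xi B=\Bigl(\xi''A+\sum_jt_j\bigl(\eta_j-(b_j/u)\,\omega A\bigr),\ mt_1,\dots,mt_d\Bigr). $$
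By \eqref{e:contraction},
$$ \|\xi B\|\le\left(\tfrac32\right)^p\|\xi'\|+\frac{2|\xi w|}{u'}+(d+1)m\sum_j|t_j|. $$
Thus $B$ satisfies \eqref{e:frames}.

\partn{2}
The numbers $\|\beta_j\|$ are integers. By \eqref{e:halving}, they all vanish after finitely many rounds. Each $b_j$ is then an integer multiple of $u$ of absolute value at most $u/2$, so $b_j=0$.

Whenever this happens at the end of a round, we pass from the current group $\Lambda_i$ to $\Lambda_{i+1}$. Choose a marked basis of $\Lambda_{i+1}$ with the same leading entry $u$, and let $z^+$ be its frame. Replace
$$ w=(u,z_1,\dots,z_d,0,\dots,0)\qquad\text{by}\qquad w^+=(z^+,z_1,\dots,z_d). $$
The entries of $z^+$ generate $\Lambda_{i+1}$, so the required new vectors $\beta_j$ exist. We have $w=B^+w^+$ for a matrix $B^+$ that moves the coordinates $1,\dots,d$ to the last $d$ places and has zero in its last $d$ rows. It satisfies $\|\xi B^+\|\le\|\xi\|$. So its product with the matrix of the next round still satisfies \eqref{e:frames}.

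Let $w^{(n)}$ be the frame at the end of the $n$-th round. Every $\Lambda_i$ is reached, so the entries of these frames generate $\Gamma$.
\end{proof}

\subsection{Positive matrices}
\begin{proof}[Proof of Proposition~\ref{p:bounded}]
Put $r=2d$. Choose $p$, depending only on $d$, such that
$$ 2^{p-1}\ge\max\bigl\{36(d+1)(3/2)^p,\ 76r+4\bigr\}, $$
and apply Lemma~\ref{l:frames}.

To a frame $w=(u,w_1,\dots,w_r)$ we attach the following list of $3r+1$ numbers:
$$ u,\qquad y_i^0=u+w_i,\qquad y_i^{\pm}=k_i^{\pm}u\pm12\,w_i\qquad(1\le i\le r). $$
The integers $k_i^\pm$ are chosen so that $y_i^\pm\in[u,2u)$. All these numbers lie in $[u/2,2u)$, and they generate the same group as the entries of $w$. Each of them equals $\xi w$ for an integer vector $\xi$ with $\|\xi\|\le12$.

Let $v=\xi w^{(n)}$ belong to the list of $w^{(n)}$. We express it in terms of the list $u$, $y_i^0$, $y_i^\pm$ of $w^{(n+1)}$. Put $\rho=v/u$ and $\zeta=\xi B_n$. Then $2^{p-1}\le\rho\le2\cdot4^p$. By \eqref{e:frames} and the choice of $p$, we have $\|\zeta\|\le3\rho$.

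For each $i\ge1$ choose integers $n_i^0\in[2,13]$ and $n_i^\pm$ such that
$$ \zeta_i=n_i^0+12(n_i^+-n_i^-),\qquad\min\{n_i^+,n_i^-\}=2. $$
Then $n_i^0+n_i^++n_i^-\le19+|\zeta_i|/12$. Therefore the number
$$ v'=\sum_{i=1}^r\bigl(n_i^0y_i^0+n_i^+y_i^++n_i^-y_i^-\bigr) $$
is at most $2u(19r+\rho/4)$. The coefficients of $w^{(n+1)}_1,\dots,w^{(n+1)}_r$ in $v$ and in $v'$ agree, so $v-v'$ is an integer multiple of $u$. It is at least $(\rho/2-38r)u\ge2u$.

Thus $v$ is a combination of the list of $w^{(n+1)}$ whose coefficients are integers, all at least $2$. Each coefficient is at most $v/(u/2)\le4^{p+1}$.

For $n\ge1$ let $y^{(n)}$ be the list of $w^{(n)}$, and let $y^{(0)}=(1)=(u_0)$. We have found a presentation $P$, bounded in terms of $d$, such that the real vectors $y^{(n)}$ satisfy $y^{(n)}=P_ny^{(n+1)}$. They define a state of $G(P)$ with image $\Gamma$.
\end{proof}

\section{Presentations with increasing rows}\label{s:increasing}

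Call a presentation $N=(N_n)_{n\ge0}$ \emph{increasing} if each $N_n$ has at least three columns, all its entries are at least $4$, and each of its rows is strictly increasing from left to right.

\begin{proposition}\label{p:increasing}
For every presentation $P$ there is an increasing presentation $N$ such that $G(N)$ and $G(P)$ are isomorphic as unital ordered groups. If $P$ is bounded by $C$, then $N$ can be chosen bounded by a constant depending only on $C$.
\end{proposition}

\begin{proof}
We define integers $1=t_1<t_2<\cdots$ and matrices $D_n$, $X_n$ inductively, starting with $X_0=(1)$.

Suppose that $t_n$ is given. Put $s=s_{t_n}$, let $H$ be the largest entry of $P_{t_n-1}$, and put $m_i=(3H)^i$ for $1\le i\le s$. Let $D_n$ be the $s\times3s$ matrix whose $i$-th row has the entries $m_i$, $m_i+1$, $m_i+2$ in the columns $3i-2$, $3i-1$, $3i$, and zeros elsewhere. Let $t_{n+1}\ge t_n+2$ be least such that all entries of
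$$ \Pi_n=P_{t_n}P_{t_n+1}\cdots P_{t_{n+1}-2} $$
are at least $(m_s+2)^2$. It exists because a product of $t$ of the matrices $P_i$ has all entries at least $2^t$.

Every integer at least $m(m-1)$ is a non-negative integer combination of $m$ and $m+1$. Hence every integer at least $(m+2)^2$ is a combination of $m$, $m+1$ and $m+2$ with strictly positive integer coefficients. So $\Pi_n=D_nX_n$ for a matrix $X_n$ with strictly positive integer entries.

For $n\ge0$ put
$$ Y_n=X_nP_{t_{n+1}-1}\qquad\text{and}\qquad N_n=Y_nD_{n+1}. $$
The sequence $Y_0,D_1,Y_1,D_2,\dots$ telescopes to $N$. Since $Y_0=P_0$ and $D_nY_n=P_{t_n}\cdots P_{t_{n+1}-1}$, it also telescopes to a telescoping of $P$. Thus $G(N)$ is isomorphic to $G(P)$.

Now let $H$ and $m_i$ be the numbers used to define $D_{n+1}$, and let $(\alpha_i)_i$ be a row of $Y_n$. Two entries of $P_{t_{n+1}-1}$ differ by a factor of at most $H$, so $\alpha_i\le H\alpha_{i+1}$. The corresponding row of $N_n$ is
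$$ \alpha_1m_1,\ \alpha_1(m_1+1),\ \alpha_1(m_1+2),\ \alpha_2m_2,\ \dots $$
Its entries are at least $4$. It is strictly increasing, because
$$ \alpha_i(m_i+2)<3H\alpha_{i+1}m_i=\alpha_{i+1}m_{i+1}. $$

Finally, suppose that $P$ is bounded by $C$. Then $m_s\le(3C)^C$ at every stage, so $t_{n+1}-t_n$ is bounded in terms of $C$. The same then holds for the sizes and entries of $\Pi_n$, $X_n$ and $N_n$.
\end{proof}

\section{Generalized odometers and post-critical sets}\label{s:odometers}

We compute the ordered group of a generalized odometer in \S\ref{ss:towers}. In \S\ref{ss:construction} we attach a kneading map to every increasing presentation. In \S\ref{ss:decoding} we show that, for this kneading map, $\pi$ induces a conjugacy of natural extensions.

\subsection{Return times and the ordered group}\label{ss:towers}
In this subsection $Q$ is any kneading map with $Q(k)\to\infty$. Put
$$ U_j=\{x\in\Omega_Q:q(x)\ge j\}. $$
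These clopen sets decrease to $\{\expansion{0}\}$.

\begin{lemma}\label{l:returns}
Let $x\in U_j$, $k=q(x)$ and $i=\min\{j,Q(k+1)\}$. For $0\le s<S_i$, the point $T_Q^sx$ is the coordinatewise sum $x+\expansion{s}$. The first return of $x$ to $U_j$ is $x'=T_Q^{S_i}x$, and the following hold.
\begin{enumerate}
\item If $Q(k+1)>j$, then $q(x')=j$.
\item If $Q(k+1)\le j$, then either $x'=\expansion{0}$, or $Q^p(q(x'))=k+1$ for some $p\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $x=\expansion{0}$ is clear. Otherwise, by continuity we can assume that $x=\expansion{n}$ with $n\ge1$. For $s<S_{Q(k+1)}$ the digits of $\expansion{s}$ lie below $Q(k+1)$. So $x+\expansion{s}$ belongs to $\Omega_Q$ and equals $\expansion{n+s}$. This gives the first assertion and~(1).

For $s=S_{Q(k+1)}$, the relation $S_k+S_{Q(k+1)}=S_{k+1}$ moves the lowest digit from $k$ to $k+1$. Let $k'$ be the position of the next non-zero digit of $x$, so that $k+1\le Q(k'+1)$. If there is no such digit, or if this inequality is strict, we have obtained $\expansion{n+s}$. Otherwise $S_{k+1}+S_{k'}=S_{k'+1}$, and we repeat the argument with $k'+1$. This gives~(2).
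\end{proof}

\begin{lemma}\label{l:group}
The group $G(\Omega_Q,T_Q)$ is the abelian group with generators $a_0,a_1,\dots$ and relations
\begin{equation}\label{e:relations}
a_j=a_{j+1}+\sum_{m\ge1,\ Q(m)=j}a_m\qquad(j\ge0).
\end{equation}
Its positive cone is generated by the $a_j$, and its unit is $a_0$. If $k-Q(k)\le N$ for all $k$, then $T_Q$ is uniquely ergodic and has rank at most $N$.
\end{lemma}

\begin{proof}
\partn{1}
Put $V_j=\{j\}\cup\{m>j:Q(m)<j\}$. We partition $U_j$ into the bases of towers indexed by $V_j$. For $m>j$, the tower $m$ has base $\{q=m-1\}$ and height $S_{Q(m)}$. The tower $j$ has the rest of $U_j$ as its base, and height $S_j$.

Every point is uniquely of the form $x+\expansion{s}$, with $x\in U_j$ and $s$ less than the return time of $x$: one obtains $x$ by erasing the first $j$ digits. By Lemma~\ref{l:returns}, the floors of the towers therefore form a clopen partition of $\Omega_Q$, and this partition determines the first $j$ digits.

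Lemma~\ref{l:returns} also describes the towers of level $j+1$. For $m>j+1$, the tower $m$ is unchanged if $Q(m)<j$, and runs once through the old tower $j$ if $Q(m)=j$. The tower $j+1$ runs through the old tower $j$, and then through the old tower $j+1$ or $j$, according as $Q(j+1)<j$ or $Q(j+1)=j$.

A function $\varphi\in C(\Omega_Q,\ZZ)$ is constant on the floors of level $j$ for all large $j$. Summing it along each tower gives an element $\sum_{m\in V_j}\varphi_ma_m$ of $\ZZ^{V_j}$. By the preceding paragraph, the passage from level $j$ to level $j+1$ replaces $a_j$ by the right side of \eqref{e:relations} and keeps the other $a_m$. The direct limit of these maps is the ordered group in the statement. We obtain a homomorphism from $C(\Omega_Q,\ZZ)$ onto it, which maps the non-negative functions onto the positive cone and $1$ to $a_0$.

It remains to identify the kernel. If $\varphi=\psi\circ T_Q-\psi$, then $\psi$ is constant on $U_j$ for large $j$, so the tower sums of $\varphi$ vanish. Conversely, suppose that the tower sums of some level vanish. Then the partial sums of $\varphi$ along the towers define a continuous $\psi$ with $\varphi=\psi\circ T_Q-\psi$.

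\partn{2}
Suppose that $k-Q(k)\le N$ for all $k$. Then $\#V_j\le N$, so the group has rank at most $N$.

Let $\mu$ be an invariant probability measure, and regard it as a state. By \eqref{e:relations}, the sequence $\mu(a_j)$ is non-increasing. All towers of level $j$ have height at most $S_j$. So the tower $j$ has the largest measure among them, and $S_j\mu(a_j)\ge1/N$.

Let $\mu_j$ be the uniform measure on the points $\expansion{s}$ with $0\le s<S_j$. There is one of these points in each floor of the tower $j$. Thus every clopen set $W$ satisfies $\mu_j(W)\le N\mu(W)$ for all large $j$. Fix a weak limit point $\mu_\infty$ of $(\mu_j)$. It is invariant, and $\mu_\infty\le N\mu$ for every invariant $\mu$. So every ergodic measure equals $\mu_\infty$.
\end{proof}

\subsection{The kneading map of a presentation}\label{ss:construction}
Let $N$ be an increasing presentation, where $N_n$ has size $r_n\times r_{n+1}$. Define matrices $A_n$ by
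$$ A_n(i,1)=N_n(i,1),\qquad A_n(i,l)=N_n(i,l)-N_n(i,l-1)\quad(l\ge2). $$
Let $A_n'$ be obtained from $A_n$ by subtracting $1$ from the entry $(r_n,1)$. All entries of $A_n'$ are strictly positive, and those in its first column are at least $3$.

Divide the non-negative integers into consecutive intervals $I_0=\{0\}$, $I_1,I_2,\dots$ Divide each $I_n$ into consecutive intervals $J_{n,1},\dots,J_{n,r_n}$. The lengths are prescribed by
$$ \#J_{n+1,l}=\sum_{i=1}^{r_n}A_n'(i,l). $$
Let $q_n$ be the first element of $I_n$, and $j_{n,i}$ the last element of $J_{n,i}$. Thus $j_{n,r_n}=q_{n+1}-1$, and $j_{n,1}\ge q_n+2$ for $n\ge1$.

Put $Q(0)=0$. On $J_{n+1,l}$, let $Q$ take the value $j_{n,i}$ exactly $A_n'(i,l)$ times, for $1\le i\le r_n$. Arrange these values in non-decreasing order if $l$ is odd, and in non-increasing order if $l$ is even. Then $Q(I_{n+1})\subset I_n$, and so $Q(k)\to\infty$.

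Write $Q(k)=j_{n,i(k)}$ for $k\in I_{n+1}$. As $k$ runs through $I_{n+1}$, the index $i(k)$ starts at $1$ and changes by at most $1$ at each step. For $n\ge1$ we have $r_n\ge3$, and therefore:
\begin{equation}\label{e:pattern}
\begin{gathered}
Q(q_{n+1})=j_{n,1},\text{ and there are no } k,k+1\in I_{n+1}\\
\text{with } Q(k)=j_{n,r_n}\text{ and }Q(k+1)=j_{n,1}.
\end{gathered}
\end{equation}

\begin{proposition}\label{p:kneading}
For every even $\ell$, the map $Q$ is the kneading map of a non-renormalizable map $f_{\ell,\lambda}$. It satisfies $Q(k+1)\ge Q^2(k)+2$ for $k\ge q_2$, and $G(\Omega_Q,T_Q)$ is isomorphic to $G(N)$. If $N$ is bounded by $C$, then $k-Q(k)\le2C^2$ for all $k$.
\end{proposition}

\begin{proof}
\partn{1}
Let $k\in I_n$ with $n\ge2$. Then $Q^2(k)\le q_{n-1}-1$ and $Q(k+1)\ge j_{n-1,1}>q_{n-1}$. Hence
$$ Q(k+1)\ge Q^2(k)+2>Q(Q^2(k)+1), $$
and \eqref{e:admissible} holds for $k$.

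If $k\in I_1$, then $Q^2(k)=0$. Both $Q(k+i)$ and $Q(i)$ vanish for $1\le i<q_2-k$. For $i=q_2-k$ the first is positive and the second is zero. So \eqref{e:admissible} holds for all $k\ge1$, and $\lambda$ exists by \S\ref{ss:kneading}.

For $n\ge1$ we have $Q(q_{n+1})=j_{n,1}<q_{n+1}-1$. Together with $Q(I_{n+1})\subset I_n$, this gives $Q(k+1)<k$ for all $k\ge1$. So $f_{\ell,\lambda}$ is non-renormalizable.

If $N$ is bounded by $C$, then $\#I_{n+1}\le\sum_iN_n(i,r_{n+1})\le C^2$. This gives the bound on $k-Q(k)$.

\partn{2}
We apply Lemma~\ref{l:group}. If $j$ is not one of the $j_{n,i}$, then \eqref{e:relations} reads $a_j=a_{j+1}$. These relations say that $a_j$ has a constant value $\gamma^{(n)}_i$ on $J_{n,i}$. The remaining relations are
\begin{align*}
\gamma_i^{(n)}&=\gamma^{(n)}_{i+1}+\sum_lA_n'(i,l)\,\gamma_l^{(n+1)}\qquad(i<r_n),\\
\gamma_{r_n}^{(n)}&=\gamma^{(n+1)}_1+\sum_lA_n'(r_n,l)\,\gamma_l^{(n+1)}.
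\end{align*}
Make the invertible change of generators $\gamma_i^{(n)}=\sum_{l\ge i}y_l^{(n)}$. The relations become
$$ y^{(n)}=A_n\gamma^{(n+1)}=N_ny^{(n+1)}. $$
Each $\gamma_i^{(n)}$ is a sum of entries of $y^{(n)}$, and each $y_i^{(n)}$ is a sum of entries of $\gamma^{(n+1)}$. So the two sets of generators define the same positive cone. Finally, $a_0=y^{(0)}$.
\end{proof}

\subsection{Recovering the odometer from the interval}\label{ss:decoding}

\begin{proposition}\label{p:decoding}
Let $Q$ be as in \S\ref{ss:construction}, and let $f=f_{\ell,\lambda}$ have kneading map $Q$. Then $\pi$ induces a conjugacy between the natural extensions of $(\Omega_Q,T_Q)$ and $(X_f,f)$.
\end{proposition}

\begin{proof}
The induced map is continuous and onto, so we only have to show that it is injective. Let $(x^t)_{t\in\ZZ}$ be a two-sided orbit of $T_Q$, and put $z_t=\pi(x^t)$. For $n\ge2$ put
$$ M_n=\{t\in\ZZ:q(x^t)\ge q_n-1\}. $$
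This set has bounded gaps. Let $t'$ be its last element with $t'\le t$. By Lemma~\ref{l:returns}, the first $q_n-1$ digits of $x^t$ are those of $\expansion{t-t'}$. So it is enough to show that $(z_t)$ determines all the sets $M_n$.

\partn{1}
We start with $M_2$. For $S_{k-1}<n<S_k$ we have $\nu_n=\nu_{n-S_{k-1}}$. Removing digits from the top, we get $\nu_n=\nu_{S_{q(\expansion{n})}}$ for all $n\ge1$. Moreover $\nu_{S_0}=R$, and $\nu_{S_k}=L$ for $k\in I_1$, since $Q(k)=0$. By continuity,
\begin{equation}\label{e:sides}
\pi(x)\ge c\ \text{ if }q(x)=0,\qquad \pi(x)\le c\ \text{ if }q(x)\in I_1.
\end{equation}

We have $S_k=k+1$ for $k<q_2$. Apply Lemma~\ref{l:returns} with $j=q_2-1$. Between two consecutive elements of $M_2$, the values of $q(x^t)$ are $0,1,\dots,i-1$, for some $i$ with $2\le j_{1,1}\le i\le q_2-1$. In particular, $q(x^{t+1})=0$ if and only if $t\in M_2$. We claim that
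\begin{equation}\label{e:first}
t\in M_2\quad\Longleftrightarrow\quad z_{t+1}>c\ \text{ and }\ z_{t+2}<c.
\end{equation}

Assume the right side. By \eqref{e:sides} we have $q(x^{t+2})\ne0$, so $t+1\notin M_2$. Since $z_{t+1}>c$, it follows from \eqref{e:sides} that $q(x^{t+1})=0$. Hence $t\in M_2$.

Conversely, let $t\in M_2$. Then $t+1$ and $t+2$ are not in $M_2$, and $z_{t+1}\ge c\ge z_{t+2}$. If $z_s=c$ for some $s$, then $z_{s+1}>c>z_{s+2}$, so $s\in M_2$ by what we have just proved. Thus both inequalities are strict, and \eqref{e:first} holds.

\partn{2}
Let $n\ge2$. We show that $M_n$ determines $M_{n+1}$. Put
$$ j=q_n-1=j_{n-1,r_{n-1}}\qquad\text{and}\qquad j'=j_{n-1,1}<j. $$
For $t\in M_n$, let $t^+$ be the next element of $M_n$, and put $k=q(x^t)$. Lemma~\ref{l:returns} gives two cases.
\begin{enumerate}
\item[(a)] If $t\in M_{n+1}$, then $Q(k+1)>j$. So $t^+-t=S_j$ and $q(x^{t^+})=j$.
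\item[(b)] If $t\notin M_{n+1}$, then $k+1\in I_n$. So $t^+-t=S_{Q(k+1)}$, and either $q(x^{t^+})=k+1$ or $q(x^{t^+})\ge q_{n+1}$.
\end{enumerate}
We claim that, for $t\in M_n$,
\begin{equation}\label{e:next}
t\in M_{n+1}\quad\Longleftrightarrow\quad t^+-t=S_j\ \text{ and }\ t^{++}-t^+=S_{j'}.
\end{equation}
If $t\in M_{n+1}$, then (a) applies to $t$, and (b) applies to $t^+$ with $k=j$. Since $Q(j+1)=Q(q_n)=j'$, we obtain the right side.

Conversely, assume the right side, and suppose that $t\notin M_{n+1}$. Since $S_{j'}\ne S_j$, case (a) shows that $t^+\notin M_{n+1}$. By (b), we then have $q(x^{t^+})=k+1$, both $k+1$ and $k+2$ lie in $I_n$, and
$$ Q(k+1)=j,\qquad Q(k+2)=j'. $$
This contradicts \eqref{e:pattern}. So \eqref{e:next} holds, and the proposition follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:full}]
Let $(X,T)$ be a minimal Cantor system. By \S\ref{ss:groups} and Proposition~\ref{p:increasing}, the group $G(X,T)$ is isomorphic to $G(N)$ for an increasing presentation $N$. Proposition~\ref{p:kneading}, with $\ell=2$, gives a non-renormalizable logistic map $f$ whose generalized odometer has the same unital ordered group. The natural extension of this odometer is therefore strongly orbit equivalent to $(X,T)$. By Proposition~\ref{p:decoding}, it is conjugate to the natural extension of $f|_{X_f}$.
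\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:bounded} and~\ref{t:wild}]
By Lemma~\ref{l:group}, a generalized odometer of bounded type is uniquely ergodic and has finite rank. Both properties pass to the natural extension and are preserved by orbit equivalence. This is the necessity in Theorem~\ref{t:bounded}.

Now let $(X,T)$ be uniquely ergodic of rank at most $d$, and put $\Gamma=\Gamma(X,T)$. By Propositions~\ref{p:bounded} and~\ref{p:increasing}, there is an increasing presentation $N$ such that $G(N)$ has a state with image $\Gamma$. It is bounded by a constant $C$ depending only on $d$. Let $Q$ be the kneading map attached to $N$ in \S\ref{ss:construction}.

By Proposition~\ref{p:kneading}, we have $k-Q(k)\le2C^2$ for all $k$, and $G(\Omega_Q,T_Q)$ is isomorphic to $G(N)$. By Lemma~\ref{l:group}, the map $T_Q$ is uniquely ergodic. So the state above is the only one, and $\Gamma(\Omega_Q,T_Q)=\Gamma$. Hence the natural extension of $T_Q$ is orbit equivalent to $(X,T)$. This proves Theorem~\ref{t:bounded}.

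Put $\ell_d=\ell(2C^2)$, in the notation of Theorem~\ref{t:Bruin}, and let $\ell\ge\ell_d$ be even. Proposition~\ref{p:kneading} provides a non-renormalizable map $f=f_{\ell,\lambda}$ with kneading map $Q$, and shows that it satisfies the hypotheses of Theorem~\ref{t:Bruin}. So $X_f$ is a wild attractor. By Proposition~\ref{p:decoding}, its natural extension is conjugate to that of $T_Q$, and is therefore orbit equivalent to $(X,T)$. This proves Theorem~\ref{t:wild}.
\end{proof}

\end{document}
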